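\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fd}{\operatorname{\phi\,dim}}
\newcommand{\findim}{\operatorname{fin.dim}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
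\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Oc}{\Omega_{\circ}}

\begin{document}

\title{The $\phi$-dimension and singular equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E10. Secondary 16E35, 16E45, 18G80}
\keywords{Igusa--Todorov functions, finitistic dimension, singularity
categories, dg enhancements}

\begin{abstract}
Fernandes, Lanzilotta and Mendoza proved that derived equivalences preserve
the finiteness of the $\phi$-dimension of an artin algebra. We show that this
finiteness depends only on the dg singularity category, and that it descends
along fully faithful dg functors between such categories. The same holds for
the little finitistic dimension.

We also show that the dg structure cannot be omitted. Over any field there are
two algebras of dimension $41$ with triangle equivalent singularity
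categories, such that the $\phi$-dimension of the first is $1$ on both sides
and that of the second is infinite on both sides.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative artinian ring, $A$ and $B$ are artin
$R$-algebras, and $\md(A)$ is the category of finitely generated left
$A$-modules. We write $\findim(A)$ for the supremum of the finite projective
dimensions in $\md(A)$, and
$$\Dsg(A)=\mathrm{D}^b(\md(A))/\K^b(\proj(A))$$
for the singularity category. A \emph{singular equivalence} is a triangle
equivalence between singularity categories.

The function $\phi$ of Igusa and Todorov \cite{IT} assigns a natural number to
every module, and agrees with the projective dimension when the latter is
finite. Its supremum $\fd(A)$ is therefore an upper bound for $\findim(A)$.
Neither number has to be finite: see \cite{BM,HaI} for the $\phi$-dimension and
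the preprint \cite{O} for the finitistic dimension. It is thus natural to ask
which equivalences preserve their finiteness.

The main theorem of Fernandes, Lanzilotta and Mendoza
\cite[Theorem 4.10]{FLM} says that derived equivalences preserve the
finiteness of $\fd$, and bounds its variation by the length of a tilting
complex. Versions for recollements and for relative derived equivalences were
given by Qin \cite{Q} and by Guo and Pan \cite{GP}; see also the survey
\cite{BLM}. The finiteness of $\findim$ is known to be preserved by two kinds
of singular equivalences that are defined by bimodules, namely those of Morita
type with level \cite{W} and those of $2$-adjoint type \cite{HQW}. Recently,
Dey and \v{S}\v{t}ov\'{\i}\v{c}ek, and Kostas by another method, showed that
the triangulated category $\Dsg(A^{\op})$ determines whether the \emph{big}
finitistic dimension of $A$ is finite (see \cite{Ko}). This leads to the
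following question.
\begin{center}\itshape
Is the finiteness of $\fd(A)$ determined by $\Dsg(A)$, or by $\Dsg(A^{\op})$?
\end{center}
We prove that the answer is no in both cases, and that it becomes yes for
$\Dsg(A)$ once its dg enhancement is retained.

Section 2 contains the background. In Section 3 we characterise the finiteness
of $\fd(A)$, and that of $\findim(A)$, by intrinsic properties of the dg
singularity category (Theorem \ref{char}).

In Section 4 we deduce the invariance theorem (Theorem \ref{inv}): \emph{if the
dg singularity categories of $A$ and $B$ are quasi-equivalent over $R$, then
$\fd(A)<\infty$ if and only if $\fd(B)<\infty$, and likewise for $\findim$.} A
fully faithful dg functor is enough for one implication. No bimodule, adjoint
functor, ground field or separability is assumed. The theorem contains the
finiteness assertions of \cite{FLM,W,HQW} quoted above. We also show that
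$\fd(A)$ is finite whenever $\Dsg(A)$ is Hom-finite, which extends the
Gorenstein case of \cite{LM}.

In Sections 5 and 6 we construct the counterexample (Theorem \ref{counter}):
\emph{over any field there are algebras $\Lambda_0$ and $\Lambda_1$ of
dimension $41$, and a triangle equivalence
$\Dsg(\Lambda_0)\simeq\Dsg(\Lambda_1)$, such that}
$$\fd(\Lambda_0)=\fd(\Lambda_0^{\op})=1,\qquad
\fd(\Lambda_1)=\fd(\Lambda_1^{\op})=\infty.$$

\section{Preliminaries}

Let $\K(A)$ be the free abelian group on the isomorphism classes of
indecomposable non-projective $A$-modules. Every module $M$ has a class
$[M]\in\K(A)$, and $[M]=[N]$ exactly when $M$ and $N$ are stably isomorphic.
Taking syzygies defines an endomorphism $\Omega$ of $\K(A)$. Let
$\langle M\rangle$ be the subgroup generated by the classes of the summands of
$M$. Then $\phi(M)$ is the least $d\geq0$ such that $\Omega$ is injective on
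$\Omega^n\langle M\rangle$ for all $n\geq d$. The next lemma is essentially
\cite[Theorem 3.6]{FLM}.

\begin{lem}\label{ascent}
For $d\geq 0$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\fd(A)\leq d$.
\item[(b)] Every element of $\K(A)$ that is killed by a power of $\Omega$ is
killed by $\Omega^d$.
\item[(c)] If $\Omega^nM$ and $\Omega^nN$ are stably isomorphic for some $n$,
then so are $\Omega^dM$ and $\Omega^dN$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\phi(L)\leq d$ if and only if all powers of $\Omega$ are injective on
$\Omega^d\langle L\rangle$. Every element of $\K(A)$ lies in some
$\langle L\rangle$ and has the form $[M]-[N]$.
\end{proof}

The \emph{stabilisation} of an additive category $\cT$ with an endofunctor
$\Omega$ has as objects the pairs $(M,m)$ with $M\in\cT$ and $m\in\mathbb Z$.
The morphisms from $(M,m)$ to $(N,n)$ form the group
$\varinjlim_j\cT(\Omega^{j-m}M,\Omega^{j-n}N)$, and the shift raises $m$ by
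one.

Let $\cA$ be an $R$-linear abelian category with enough projectives, and put
$\Dsg(\cA)=\mathrm D^b(\cA)/\K^b(\proj\cA)$. By \cite{KV} and
\cite[Section 3]{Be}, the rule $(M,m)\mapsto M[m]$ identifies $\Dsg(\cA)$ with
the stabilisation of the stable category of $\cA$ with respect to the syzygy
functor. In particular, the following hold.
\begin{itemize}
\item[(S1)] Up to isomorphism and a common even shift, any two objects of
$\Dsg(\cA)$ and any morphism between them come from $\cA$.
\item[(S2)] Objects $M,N\in\cA$ are isomorphic in $\Dsg(\cA)$ if and only if
$\Omega^nM$ and $\Omega^nN$ are stably isomorphic for some $n$.
\item[(S3)] Let $0\to X\to M\oplus P\to M'\to0$ be exact with $P$ projective.
Lift to $M\oplus P$ the epimorphism that defines $\Omega M'$, and let
$\partial\colon\Omega M'\to X$ be the restriction of the lift. With a fixed
sign convention, $\Omega M'\xrightarrow{\partial}X\to M\to M'$ is an exact
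triangle, where $M'$ is identified with $(\Omega M')[1]$.
\end{itemize}

All dg categories and dg functors are $R$-linear. We write $\tr(\cC)$ for the
homotopy category of the pretriangulated hull of a dg category $\cC$. A dg
functor is \emph{quasi-fully faithful} if it is a quasi-isomorphism on all
morphism complexes. It then induces a fully faithful functor on $\tr$, and a
quasi-equivalence induces an equivalence.

We use Vogel's model $\cV(\cA)$ of the dg singularity category. Its objects
are the bounded above complexes of projectives with bounded cohomology. Its
morphism complexes are the usual ones, taken modulo the maps that have only
finitely many non-zero components. In terms of brutal truncations,
\begin{equation}\label{vogel}
\cV(\cA)(P,Q)=\varinjlim_j\Hom_{\cA}(P,\sigma_{<-j}Q).
\end{equation}
This dg category is pretriangulated, and $H^0\cV(\cA)=\Dsg(\cA)$. It is a dg
quotient, in the sense of \cite{D}, of the bounded dg derived category by the
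perfect complexes; see \cite[Sections 2--4]{CW}. We put
$\cV(A)=\cV(\md(A))$.

\begin{defn}
A \emph{dg singular embedding} of $A$ into $B$ is a finite zigzag of dg
functors from $\cV(A)$ to $\cV(B)$ in which the forward arrows are quasi-fully
faithful and the backward arrows are quasi-equivalences. If all the arrows are
quasi-equivalences, we say that $A$ and $B$ are \emph{dg singularly
equivalent}.
\end{defn}

\section{$\phi$-dimension and the dg singularity category}

Condition (c) of Lemma \ref{ascent} asks for a bound that is uniform over all
modules. We shall express this uniformity by means of sequences of matrices
over $R$. Sequences of modules have been used in a different way to detect an
infinite big finitistic dimension \cite{Ri,Ko}.

Let $\cR$ be the $R$-linear category whose objects are the sequences
$\mathbf n=(n_i)_{i\in\mathbb N}$ of natural numbers, with
$$\cR(\mathbf n,\mathbf m)=\prod_i\Hom_R(R^{n_i},R^{m_i}).$$
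Since $R$ is noetherian, a product of finitely generated free $R$-modules
$F_i$ is flat, and the natural map
\begin{equation}\label{prod}
H\otimes_R\prod_iF_i\longrightarrow\prod_i(H\otimes_RF_i)
\end{equation}
is bijective for every finitely generated $R$-module $H$.

For a dg category $\cC$, put $\cC^\flat=\tr(\cC\otimes_R\cR)$. The rules
$(C,\mathbf n)\mapsto C^{n_i}$ and $f\otimes(r_j)_j\mapsto f\otimes r_i$ define
a dg functor from $\cC\otimes_R\cR$ to the pretriangulated hull of $\cC$. It
induces an exact functor $\ev_i\colon\cC^\flat\to\tr(\cC)$, which is natural
in $\cC$.

\begin{defn}
The dg category $\cC$ is \emph{uniform} if two objects $X,X'\in\cC^\flat$ are
isomorphic whenever $\ev_iX\simeq\ev_iX'$ for all $i$. It is \emph{weakly
uniform} if this holds for $X'=0$.
\end{defn}

\begin{prop}\label{seq}
Let $\cA=\md(A)^{\mathbb N}$ be the category of sequences of $A$-modules. There
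is a triangle equivalence $\cV(A)^\flat\simeq\Dsg(\cA)$ under which $\ev_i$
corresponds to the projection onto the $i$-th component.
\end{prop}

\begin{proof}
The category $\cA$ is abelian with enough projectives, these being the
sequences of projective modules. Consider the dg functor
$$I\colon\cV(A)\otimes_R\cR\to\cV(\cA),\qquad
(P,\mathbf n)\mapsto(P^{n_i})_i,\qquad
f\otimes(r_i)_i\mapsto(f\otimes r_i)_i.$$
Fix $(P,\mathbf n)$ and $(Q,\mathbf m)$. Put $F_i=\Hom_R(R^{n_i},R^{m_i})$ and
$C_j=\Hom_A(P,\sigma_{<-j}Q)$. By \eqref{vogel}, the map that $I$ induces on
morphism complexes is the direct limit over $j$ of the natural maps
$$C_j\otimes_R\prod_iF_i\longrightarrow\prod_i(C_j\otimes_RF_i).$$
Each $H^l(C_j)$ is a morphism module in $\mathrm D^b(\md(A))$, so it is
finitely generated over $R$. By flatness and \eqref{prod}, the displayed maps
are quasi-isomorphisms. Hence $I$ is quasi-fully faithful. It induces a fully
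faithful exact functor $\cV(A)^\flat\to\Dsg(\cA)$, which is compatible with the
projections by construction.

The essential image of this functor is a triangulated subcategory. It contains
every sequence $(S^{n_i})_i$ with $S$ a simple $A$-module, and hence every
sequence of semisimple modules. The radical of $A$ is nilpotent, so each object
of $\cA$ has a finite filtration whose factors are such sequences. By (S1), the
functor is dense.
\end{proof}

\begin{thm}\label{char}
Let $A$ be an artin $R$-algebra.
\begin{itemize}
\item[(a)] $\fd(A)<\infty$ if and only if $\cV(A)$ is uniform.
\item[(b)] $\findim(A)<\infty$ if and only if $\cV(A)$ is weakly uniform.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{seq} and (S1), uniformity can be tested on pairs of
sequences of modules $(M_i)_i$ and $(N_i)_i$. Syzygies and stable isomorphisms
in $\md(A)^{\mathbb N}$ are computed componentwise. So, by (S2), uniformity
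means the following: if for each $i$ there is an $n$ such that $\Omega^nM_i$
and $\Omega^nN_i$ are stably isomorphic, then a single $n$ works for all $i$.

This is true if Lemma \ref{ascent}(c) holds for some $d$. If that condition
fails for every $d$, choose a pair $(M_d,N_d)$ that violates it for $d$. Then
no single $n$ works. This proves (a), and (b) is the same argument with
$N_i=0$.
\end{proof}

\section{Invariance of the $\phi$-dimension}

\begin{lem}\label{descent}
Let $\Phi\colon\cC\to\cD$ be a quasi-fully faithful dg functor. If $\cD$ is
(weakly) uniform, then so is $\cC$. The converse holds if $\Phi$ is a
quasi-equivalence.
\end{lem}

\begin{proof}
The morphism modules of $\cR$ are flat, so $\Phi\otimes_R\cR$ is quasi-fully
faithful. It therefore induces a fully faithful functor
$\Phi^\flat\colon\cC^\flat\to\cD^\flat$, and
$\ev_i\Phi^\flat\simeq\tr(\Phi)\ev_i$. Let $\cD$ be uniform. If
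$\ev_iX\simeq\ev_iX'$ for all $i$, then $\Phi^\flat X\simeq\Phi^\flat X'$, and
hence $X\simeq X'$. The weak case is $X'=0$.

If $\Phi$ is a quasi-equivalence, then so is $\Phi\otimes_R\cR$. In that case
$\Phi^\flat$ and $\tr(\Phi)$ are both equivalences, which gives the converse.
\end{proof}

\begin{thm}\label{inv}
Let $A$ and $B$ be artin $R$-algebras. If there is a dg singular embedding of
$A$ into $B$, then
$$\fd(B)<\infty\Rightarrow\fd(A)<\infty\quad\text{and}\quad
\findim(B)<\infty\Rightarrow\findim(A)<\infty.$$
If $A$ and $B$ are dg singularly equivalent, both implications are
equivalences.
\end{thm}

\begin{proof}
Apply Lemma \ref{descent} to each arrow of the zigzag, and use
Theorem \ref{char} at its two ends.
\end{proof}

\begin{rem}\label{examples}
(a) Let $T$ be a tilting complex over $A$ and let $B=\End(T)^{\op}$, with its
natural $R$-algebra structure. The dg endomorphism algebra of $T$ is
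quasi-isomorphic over $R$ to $\End(T)$. So the dg derived categories of $A$ and
$B$ are quasi-equivalent \cite{Ke}, compatibly with bounded and with perfect
complexes. The same then holds for the dg quotients \cite{D}. Thus
Theorem \ref{inv} contains the finiteness assertion of
\cite[Theorem 4.10]{FLM}. The numerical estimate given there has no counterpart
in terms of singularity categories alone, since all algebras of finite global
dimension are dg singularly equivalent.

(b) Over a field, a complex of $B$-$A$-bimodules that is perfect on each side
can be replaced by a bounded complex of finite dimensional bimodules that are
projective on each side. Tensoring with it is a dg functor $\cV(A)\to\cV(B)$.
So Theorem \ref{inv} applies to every singular equivalence induced by such a
complex, including those of \cite{W,HQW}.
\end{rem}

In the Hom-finite case no hypothesis on the enhancement is needed.

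\begin{cor}
If all morphism modules of $\Dsg(A)$ are finitely generated over $R$, then
$\fd(A)<\infty$. This applies whenever $\Dsg(A)$ is $R$-linearly equivalent to
the singularity category of a Gorenstein artin $R$-algebra.
\end{cor}

\begin{proof}
Consider the exact functor $(\ev_i)_i\colon\cV(A)^\flat\to\prod_i\Dsg(A)$. On
morphisms between shifts of objects of $\cV(A)\otimes_R\cR$ it is given by maps
of the form \eqref{prod}, with $H$ finitely generated. These objects generate
$\cV(A)^\flat$, so the functor is fully faithful by the five lemma. Hence
$\cV(A)$ is uniform. For the last assertion, recall that the singularity
category of a Gorenstein algebra is the stable category of its finitely
generated Gorenstein projective modules.
\end{proof}

\section{Two algebras with different $\phi$-dimensions}

From now on $R=k$ is an arbitrary field, and
$$\Gamma=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2).$$
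This is a local self-injective algebra. Its radical is denoted by $J$, and its
socle is $J^3=kz$, where $z=x_1x_2x_3$. For a $\Gamma$-module $Y$ we put
$\bar Y=Y/JY$. Note that $zY=0$ if and only if $Y$ has no non-zero free
summand. For $m\geq1$ the module $\Omega^{-m}k$ is indecomposable. It is not
simple, because the $m$-th Betti number of $k$ is $\binom{m+2}2>1$. Hence
\begin{equation}\label{nosimple}
\soc(\Omega^{-m}k)\subseteq J\,\Omega^{-m}k\qquad(m\geq1).
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis of $\Gamma^3$, and put
$$v=x_1e_1+x_2e_2+x_3e_3,\qquad V=\Gamma^3/Jv,\qquad U=V/kv.$$
Since $\Gamma v\simeq\Gamma/kz$ in $\Gamma^3$, we have $\dim_kV=18$ and
$v\neq0$ in $V$. Regard $V$ as a $\Gamma$-bimodule with $VJ=0$. For
$t\in\{0,1\}$ define
$$N_t=(\Gamma\oplus V)/k(tz,-v),\qquad
\Lambda_t=\begin{pmatrix}\Gamma&0\\N_t&\Gamma\end{pmatrix}.$$
Both algebras have dimension $8+25+8=41$.

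A $\Lambda_t$-module is a quadruple $(Y,W,a,b)$. Here $Y$ and $W$ are
$\Gamma$-modules, called its first and second components, and $a\colon Y\to W$
and $b\colon V\otimes_k\bar Y\to W$ are $\Gamma$-linear maps with
$b(v\otimes\bar y)=t\,a(zy)$. The projective modules are
$$\bP_t(P,Q)=\bigl(P,\ (P\oplus(V\otimes_k\bar P)\oplus Q)/
\{(tzp,-v\otimes\bar p,0):p\in P\}\bigr),$$
with $P$ and $Q$ free over $\Gamma$ and with the obvious maps $a$ and $b$.

Let $\cS$ be the category of pairs of $\Gamma$-modules $M=(Y\subseteq W)$ with
$zY=0$. Setting $b=0$ makes $\cS$ a full subcategory of $\md(\Lambda_t)$ for
both values of $t$.

Given any $\Lambda_t$-module, choose a projective cover $\pi\colon P\to Y$, and
a map $\rho\colon Q\to W$ from a free module such that
$(a\pi,\rho)\colon P\oplus Q\to W$ is onto. These maps define an epimorphism
from $\bP_t(P,Q)$ to the module. Its kernel has first component
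$\Omega Y\subseteq JP$, so in the kernel $a$ is injective and $b=0$. Thus
\emph{every syzygy lies in $\cS$}. We write $\Omega_t$ for the syzygy over
$\Lambda_t$. For $M\in\cS$ and $W^\circ=\ker(P\oplus Q\to W)$, we have
\begin{equation}\label{syz}
\Omega_tM=\bigl(\Omega Y\subseteq
(W^\circ\oplus(V\otimes_k\bar P))/\{(tzp,-v\otimes\bar p):p\in P\}\bigr).
\end{equation}
Put $\Oc M=(\Omega Y\subseteq W^\circ)$. Then
\begin{equation}\label{syz0}
\Omega_0M=\Oc M\oplus(0\subseteq U\otimes_k\bar Y).
\end{equation}

The category of all pairs $Y\subseteq W$ of $\Gamma$-modules is a Frobenius
category, with indecomposable projectives $(\Gamma\subseteq\Gamma)$ and
$(0\subseteq\Gamma)$; see \cite{C}. Its syzygy functor is $\Oc$. A free summand
of $Y$ splits off copies of $(\Gamma\subseteq\Gamma)$, so its indecomposable
non-projective objects are the indecomposables of $\cS$ other than
$(0\subseteq\Gamma)$. Let $G$ be the free abelian group on these objects; it is
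a subgroup of $\K(\Lambda_t)$. Let $G_0\subseteq G$ be spanned by those with
$Y=0$. Then $\Oc$ is an automorphism of $G$ that restricts to an automorphism
of $G_0$.

The next lemma is our tool for comparing the two algebras.

\begin{lem}\label{shear}
Let $f\colon M\to M'$ be a morphism in $\cS$, where $M=(Y\subseteq W)$ and
$M'=(Y'\subseteq W')$. Let $P\to Y'$ and $Q\to W'$ be maps from free modules.
Let $X_t$ be the kernel of the induced morphism $M\oplus\bP_t(P,Q)\to M'$, and
let $F=\ker(Y\oplus P\to Y')$ be its first component. Assume that
$F\subseteq Y\oplus JP$, and that $s\colon V\otimes_k\bar P\to F$ is a
$\Gamma$-linear map with $s(v\otimes\bar p)=(0,zp)$ for all $p\in P$. Then
$$\xi=(w,p,u,q)\longmapsto\xi-s(u)$$
defines an isomorphism $\theta_s$ from the second component of
$M\oplus\bP_0(P,Q)$ to that of $M\oplus\bP_1(P,Q)$. It is the identity on
$Y\oplus P$, it commutes with the maps to $W'$, and it restricts to an
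isomorphism $X_0\to X_1$ in $\cS$.
\end{lem}

\begin{proof}
The formula is an automorphism of $W\oplus P\oplus(V\otimes_k\bar P)\oplus Q$
that fixes $Y\oplus P$. It sends $(0,0,-v\otimes\bar p,0)$ to
$(0,zp,-v\otimes\bar p,0)$, so it carries the relations for $t=0$ onto those
for $t=1$. It commutes with the maps to $W'$ because $s$ takes values in $F$.
Finally, $F\subseteq Y\oplus JP$ implies that $zF=0$ and that $b$ vanishes on
$X_t$. So $X_t\in\cS$.
\end{proof}

We shall often apply this lemma with source $0$ and with a projective cover
$P\to Y$, so that the kernels are the syzygies \eqref{syz}. In that case,
\begin{equation}\label{exists}
\text{if }zP\subseteq J^{j+1}\Omega Y,\text{ then a map $s$ exists with values
in }J^j\Omega Y.
\end{equation}
Indeed, for each element $p$ of a basis of $P$, write $zp=\sum_ix_i\omega_i$
with $\omega_i\in J^j\Omega Y$, and put $s(e_i\otimes\bar p)=\omega_i$. This is
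well defined because $Jzp=0$.

\begin{prop}\label{left}
$\fd(\Lambda_0)=1$ and $\fd(\Lambda_1)=\infty$.
\end{prop}

\begin{proof}
By \eqref{syz0}, $\Omega_0$ preserves $G$ and $G_0$, and it agrees with $\Oc$
on $G_0$ and on $G/G_0$. So it is injective on $G$. Since $G$ contains the
image of $\Omega_0$, Lemma \ref{ascent} gives $\fd(\Lambda_0)\leq1$. The
quotient of $\bP_0(\Gamma,0)$ by its submodule $(0\subseteq\Gamma)$ has
projective dimension one, so equality holds.

For $\Lambda_1$, identify $k$ with $kv\subseteq V$, and put
$$g_0=[k\subseteq k]+[0\subseteq U]-[k\subseteq V],\qquad
g_m=\Oc^{-m}g_0\in G.$$
As $v\in JV$, the pair $(k\subseteq k)$ is not a summand of $(k\subseteq V)$.
So $g_0\neq0$, and hence $g_m\neq0$ for all $m$. Each $g_m$ is the difference
of the classes of two objects of $\cS$ that have the same first component
$Y=\Omega^{-m}k$.

Let $m\geq2$. By \eqref{nosimple} we have
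$zP\subseteq\soc\Omega Y\subseteq J\Omega Y$. By \eqref{exists} and
Lemma \ref{shear}, $\Omega_1$ agrees with $\Omega_0$ on both objects. The terms
$U\otimes_k\bar Y$ of \eqref{syz0} cancel, and so $\Omega_1g_m=g_{m-1}$.

Let $m=1$. Then $P=\Gamma$ and $\Omega Y=kz$. By \eqref{syz}, $\Omega_1M$ is
obtained from $\Oc M=(kz\subseteq W^\circ)$ by gluing a copy of $V$ to
$W^\circ$ along $z=v$. This operation turns
$(k\subseteq k)\oplus(0\subseteq U)$ into
$(k\subseteq V)\oplus(0\subseteq U)$. It turns $(k\subseteq V)$ into the same
object, since for each scalar $c\neq0$ the map
$(w,w')\mapsto(w+cw',\,w'+kv)$ induces an isomorphism
$$(V\oplus V)/k(cv,-v)\simeq V\oplus U.$$
Hence $\Omega_1g_1=0$.

Thus $g_m$ is killed by $\Omega_1^m$ but not by $\Omega_1^{m-1}$, for every
$m\geq1$. By Lemma \ref{ascent}, $\fd(\Lambda_1)=\infty$.
\end{proof}

We turn to the opposite algebras. In the rest of this section, $V\otimes Y$ and
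$U\otimes Y$ denote tensor products over $\Gamma$, formed with the original
module structures of $V$ and $U$. We then regard these vector spaces as
$\Gamma$-modules on which $J$ acts as zero. A $\Lambda_t^{\op}$-module is a
quadruple $(Y,W,a,b)$, where $a\colon Y\to W$ is $\Gamma$-linear and
$b\colon V\otimes Y\to\soc W$ is $k$-linear, with $b(v\otimes y)=t\,a(zy)$. The
projective modules are
$$\bigl(P,\ (P\oplus(V\otimes P)\oplus Q)/\{(tzp,-v\otimes p,0):p\in P\}\bigr).$$

Embed $Y$ in a free module $I$, and let $H(Y)$ be the kernel of
$U\otimes Y\to U\otimes I$. It does not depend on the embedding. Put
$L(Y)=(U\otimes Y)/H(Y)$. For $M=(Y\subseteq W)\in\cS$ and a linear map
$\beta\colon H(Y)\to\soc W$, define the $\Lambda_t^{\op}$-module
$$E(M,\beta)=\bigl(Y,\ (W\oplus(U\otimes Y))/\{(\beta h,-h):h\in H(Y)\}\bigr),$$
with the obvious maps $a$ and $b$.

\begin{lem}\label{opsyz}
With $\pi$ and $\rho$ chosen for $M$ as above, let $W^\beta$ be the kernel of
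$(\pi,\rho,\beta)\colon P\oplus Q\oplus H(Y)\to W$. Then $H(\Omega Y)$ consists
of the elements $h_p=\sum_ie_i\otimes x_ip$, where $p\in P$ and
$\pi(p)\in\soc Y$. Moreover, a syzygy of $E(M,\beta)$ is
$$E\bigl((\Omega Y\subseteq W^\beta),\beta'\bigr),\qquad\text{where }
\beta'(h_p)=tzp.$$
\end{lem}

\begin{proof}
An element $\sum_ie_i\otimes\omega_i$ of $U\otimes\Omega Y$ vanishes in
$U\otimes P$ if and only if there is a $p\in P$ with $\omega_i=x_ip$ for all
$i$. This gives the first assertion.

Choose a linear map $\lambda\colon V\otimes P\to zP$ with
$\lambda(v\otimes p)=zp$. The map $(p,u,q)\mapsto(p+t\lambda(u),[u],q)$
identifies the second component of the projective module with
$P\oplus(U\otimes P)\oplus Q$. Since $\pi(zP)=0$, the epimorphism onto
$E(M,\beta)$ is still induced by $\pi$ and $\rho$ in these coordinates. Its
kernel has second component
$$\{(p,u,q):\ h=(1\otimes\pi)u\in H(Y),\ \ \pi p+\rho q+\beta h=0\}.$$
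The kernel of $U\otimes P\to U\otimes Y$ is $L(\Omega Y)$. So a linear section
over $H(Y)$ identifies this component with $W^\beta\oplus L(\Omega Y)$.

The map $b$ of the kernel factors through $U\otimes\Omega Y$, because
$\Omega Y\subseteq JP$. Its two coordinates are a map $\mu$ with values in
$zP\subseteq\soc W^\beta$, induced by $t\lambda$, and the projection onto
$L(\Omega Y)$. Hence the kernel is $E((\Omega Y\subseteq W^\beta),\beta')$,
where $\beta'$ is the restriction of $\mu$ to $H(\Omega Y)$. Finally,
$\mu(h_p)=t\lambda(v\otimes p)=tzp$.
\end{proof}

\begin{prop}\label{right}
$\fd(\Lambda_0^{\op})=1$ and $\fd(\Lambda_1^{\op})=\infty$.
\end{prop}

\begin{proof}
The construction $M\mapsto E(M,0)$ is additive, and $M$ is recovered by
factoring out the image of $b$. So it induces an injective homomorphism
$E\colon G\to\K(\Lambda_t^{\op})$. By Lemma \ref{opsyz},
\begin{equation}\label{opformula}
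\Omega E[M]=E\bigl(\Oc[M]+\dim_kH(Y)\,[0\subseteq k]\bigr)
\quad\text{if }t=0\text{ or }\soc Y\subseteq JY.
\end{equation}

Let $t=0$. The second component of the syzygy of an arbitrary module is a
submodule of $P\oplus(U\otimes P)\oplus Q$ that contains $L(\Omega Y)$, the
image of $b$. In the ambient module, $L(\Omega Y)$ has a complement that
contains $P\oplus Q$. Intersecting with this complement shows that the syzygy
has the form $E(M,0)$. So the image of $\Omega$ lies in $E(G)$. By
\eqref{opformula}, $\Omega$ is injective on $E(G)$, and we conclude as in
Proposition \ref{left} that $\fd(\Lambda_0^{\op})=1$.

Let $t=1$. Put $D=(J\oplus\Gamma)/k(z,-z)$, which contains $J$ and $\Gamma$
with intersection $kz$, and let
$$g'_0=[J\subseteq J]+[0\subseteq\Gamma/kz]-[J\subseteq D],\qquad
g'_m=\Oc^{-m}g'_0.$$
A retraction $D\to J$ would give a map $\Gamma\to J$ that fixes $z$, which is
impossible since $zJ=0$. So all the $g'_m$ are non-zero. Each is the difference
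of the classes of two objects with first component $\Omega^{1-m}k$. By
\eqref{nosimple} and \eqref{opformula}, $\Omega E(g'_m)=E(g'_{m-1})$ for
$m\geq2$.

For $m=1$ the first component is $k$, so $P=\Gamma$ and $\Omega Y=J$. In
Lemma \ref{opsyz}, the space $H(J)$ is spanned by $h_1$, and $\beta'$ maps it
isomorphically onto $kz\subseteq J$. We apply the lemma a second time. As
$\soc J\subseteq J^2$, we obtain
$$\Omega^2E(g'_1)=E\bigl([\Omega J\subseteq J^{\beta'}]+[0\subseteq k]
-[\Omega J\subseteq D^{\beta'}]\bigr).$$
Now let $\pi\colon P\to J$ be a projective cover. Taking $Q=0$ for $J$ and
$Q=\Gamma$ for $D$, we have
\begin{align*}
J^{\beta'}&=\{(p,c)\in P\oplus kz:\pi p+c=0\},\\
D^{\beta'}&=\{(p,\gamma,c)\in P\oplus\Gamma\oplus kz:
\pi p+\gamma+c=0\text{ in }D\}.
\end{align*}
The map $(p,\gamma,c)\mapsto((p,\gamma+c),c)$ is an isomorphism
$D^{\beta'}\to J^{\beta'}\oplus k$ that fixes $\Omega J$. Hence
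$\Omega^2E(g'_1)=0$. So $E(g'_m)$ is killed by $\Omega^{m+1}$ but not by
$\Omega^{m-1}$, and $\fd(\Lambda_1^{\op})=\infty$.
\end{proof}

\section{A singular equivalence between the two algebras}

We shall show that $\Omega_0$ and $\Omega_1$ are isomorphic functors on a
subcategory that every module eventually enters. The number of syzygies needed
to enter it is not bounded.

Let $P_\bullet$ be the minimal free resolution of a $\Gamma$-module $Y$. We call
$Y$ \emph{linear} if $zY=0$ and
\begin{equation}\label{linear}
\Omega^{m+1}Y\cap J^{j+1}P_m=J^j\,\Omega^{m+1}Y\qquad\text{for all }m,j\geq0.
\end{equation}
Syzygies of linear modules are linear. The next lemma is a standard
consequence of a theorem of Herzog and Iyengar; compare \cite{Se}.

\begin{lem}\label{eventually}
For every $\Gamma$-module $Y$, the module $\Omega^nY$ is linear for $n\gg0$.
\end{lem}

\begin{proof}
The linear part of $P_\bullet$ is the complex with terms
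$\bigoplus_jJ^jP_m/J^{j+1}P_m$, whose differential is induced by that of
$P_\bullet$ and raises $j$ by one. By \cite[Corollary 5.10]{HeI}, for every
finitely generated module over a Koszul complete intersection, such as
$\Gamma$, this complex is exact in all large degrees $m$.

Take such an $m\geq1$, and let $\omega\in\Omega^{m+1}Y\cap J^{j+1}P_m$. The
class of $\omega$ modulo $J^{j+2}P_m$ is a cycle, hence a boundary. So
$\omega$ is congruent modulo $J^j\Omega^{m+1}Y$ to an element of
$\Omega^{m+1}Y\cap J^{j+2}P_m$. Descending induction on $j$ gives
\eqref{linear} for this $m$. Finally, $z\,\Omega^nY=0$ for $n\geq1$.
\end{proof}

\begin{lem}\label{twofacts}
Let $Y$ be linear, with projective cover $\pi\colon P\to Y$.
\begin{itemize}
\item[(a)] There is a $\Gamma$-linear map
$s_Y\colon V\otimes_k\bar P\to J\Omega Y$ with $s_Y(v\otimes\bar p)=zp$.
\item[(b)] Every homomorphism $U\to Y$ with image in $JY$ factors through
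$\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $zP\subseteq\Omega Y\cap J^3P=J^2\Omega Y$, so \eqref{exists}
applies.

(b) The homomorphism is given by elements $y_1,y_2,y_3\in JY$ with
$\sum_ix_iy_i=0$. Lift them to $p_i\in JP$. Then
$\sum_ix_ip_i\in\Omega Y\cap J^2P=J\Omega Y$, so
$\sum_ix_ip_i=\sum_ix_i\omega_i$ for some $\omega_i\in\Omega Y$. The elements
$p_i-\omega_i$ define the required map $U\to P$.
\end{proof}

Let $\cS_{\mathrm{lin}}$ be the full subcategory of $\cS$ formed by the pairs
with linear first component. We shall use part (b) in the following form. Let
$X_0$ be a kernel as in Lemma \ref{shear}, and let
$(Y''\subseteq W'')\in\cS_{\mathrm{lin}}$. If a $\Gamma$-linear map
$\delta\colon V\otimes_k\bar P\to JY''$ vanishes on $v\otimes\bar P$, then
$$(w,p,u,q)\longmapsto\delta(u)$$
is a morphism $X_0\to(Y''\subseteq W'')$ that is zero on first components. We
call such a morphism \emph{negligible}. By (b), it factors through a pair
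$(0\subseteq I)$ with $I$ free, and this pair is projective over both algebras.

\begin{thm}\label{counter}
Over any field $k$ there is a $k$-linear triangle equivalence
$\Dsg(\Lambda_0)\simeq\Dsg(\Lambda_1)$, although
$$\fd(\Lambda_0)=\fd(\Lambda_0^{\op})=1\quad\text{and}\quad
\fd(\Lambda_1)=\fd(\Lambda_1^{\op})=\infty.$$
\end{thm}

\begin{proof}
The dimensions were computed in Propositions \ref{left} and \ref{right}. For
each $M=(Y\subseteq W)\in\cS_{\mathrm{lin}}$, fix a projective cover
$\pi\colon P\to Y$, an epimorphism $\rho\colon Q\to W$ from a free module, and
a map $s_Y$ as in Lemma \ref{twofacts}(a). We use primes for the data attached
to $M'$. Lemma \ref{shear} gives an isomorphism
$\theta_M\colon\Omega_0M\to\Omega_1M$ in $\cS_{\mathrm{lin}}$.

\smallskip\noindent
\emph{Step 1: $\cS_{\mathrm{lin}}$ has the same stable category over both
algebras.} A morphism $M\to M'$ factors through a projective
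$\Lambda_t$-module if and only if it factors through $\bP_t(P',Q')\to M'$.
Since $zY=0$, every map $Y\to P'$ has image in $JP'$. So compatibility with $b$
is automatic, and a morphism $M\to\bP_t(P',Q')$ is just a pair of
$\Gamma$-linear maps that commutes with $a$. Composition with the isomorphism
$\theta_{s_{Y'}}$ of Lemma \ref{shear} is therefore a bijection from these
morphisms for $t=0$ to those for $t=1$. It does not change the composite to
$M'$. We denote the common stable category by $\cT$.

\smallskip\noindent
\emph{Step 2: $\theta\colon\Omega_0\to\Omega_1$ is natural on $\cT$.} Let
$f\colon M\to M'$ be a morphism. Choose $g\colon P\to P'$ and $h\colon Q\to Q'$
with $\pi'g=f\pi$ and $\rho'h=f\rho$. For both values of $t$, the maps $g$,
$1\otimes\bar g$ and $h$ define a lift $\bP_t(P,Q)\to\bP_t(P',Q')$ of $f$,
which restricts to $\Omega_tf$. The difference
$(\Omega_1f)\theta_M-\theta_{M'}(\Omega_0f)$ sends $(p,u,q)$ to $\delta(u)$,
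where
$$\delta=s_{Y'}(1\otimes\bar g)-gs_Y\colon
V\otimes_k\bar P\longrightarrow J\Omega Y'.$$
We have $\delta(v\otimes\bar p)=zg(p)-g(zp)=0$, and $\Omega Y'$ is linear. So
the difference is negligible.

\smallskip\noindent
\emph{Step 3: the equivalence.} The category $\cT$ is a full subcategory of the
stable module category of $\Lambda_t$, and it is closed under $\Omega_t$. By
Lemma \ref{eventually}, it contains a syzygy of some order of every module.
Hence $\Dsg(\Lambda_t)$ is the stabilisation of $(\cT,\Omega_t)$. By Step 2,
the identity of $\cT$ and the isomorphism $\theta$ induce a $k$-linear
equivalence
$$\Theta\colon\Dsg(\Lambda_0)\longrightarrow\Dsg(\Lambda_1)$$
that commutes with the shift. It is the identity on objects and morphisms that
come from $\cT$. It carries the canonical isomorphism
$M\simeq(\Omega_0M)[1]$ to the canonical isomorphism $M\simeq(\Omega_1M)[1]$
followed by $\theta_M^{-1}[1]$.

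\smallskip\noindent
\emph{Step 4: $\Theta$ is exact.} An exact triangle is determined up to
isomorphism by one of its morphisms, and even shifts preserve exact triangles.
So it suffices to find, for each $f\colon M\to M'$ in $\cS_{\mathrm{lin}}$, one
exact triangle on $f$ whose image is exact. We may replace $f$ by
$\Omega_0^{2n}f$. By Lemma \ref{eventually}, we may thus assume that the fibre
of $Y\to Y'$ in the stable category of $\Gamma$, taken without free summands,
is linear.

Choose elements of $Y$ whose images form a basis of the image of
$\bar Y\to\bar Y'$, and lift their images in $Y'$ to $P'$. These lifts generate
a free summand $P_1$ of $P'=P_1\oplus P_2$, and there is a map
$\ell\colon P_1\to Y$ with $f\ell=\pi'|_{P_1}$. The morphism
$M\oplus\bP_t(P_2,Q')\to M'$ is onto. Let $X_t$ be its kernel, and let
$F=\ker(Y\oplus P_2\to Y')$. By the choice of $P_1$ we have
$F\subseteq Y\oplus JP_2$. So $F$ has no free summands, it is the fibre just
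mentioned, and it is linear.

For $p_j\in P_j$ and $u_j\in V\otimes_k\bar P_j$, put
$$\eta(p_1+p_2,\,u_1+u_2,\,q)=(\ell p_1,\,p_2,\,u_2,\,q).$$
Since $zY=0$, this defines for both values of $t$ a lift
$\bP_t(P',Q')\to M\oplus\bP_t(P_2,Q')$ of the epimorphism onto $M'$. It
restricts to a morphism $\partial_t\colon\Omega_tM'\to X_t$, whose first
component $\partial\colon\Omega Y'\to F$ does not depend on $t$. Let
$r_t\colon X_t\to M$ be the projection. By (S3),
$$\Delta_t\colon\quad\Omega_tM'\xrightarrow{\ \partial_t\ }X_t
\xrightarrow{\ r_t\ }M\xrightarrow{\ f\ }M'$$
is an exact triangle in $\Dsg(\Lambda_t)$.

Put $s=\partial s_{Y'}\colon V\otimes_k\bar P'\to JF$. Then
$s(v\otimes\bar p)=\partial(zp)$, which is $0$ for $p\in P_1$ and $(0,zp)$ for
$p\in P_2$. By Lemma \ref{shear}, the restriction of $s$ to
$V\otimes_k\bar P_2$ gives an isomorphism $\theta_f\colon X_0\to X_1$.

For $\xi=(p,u_1+u_2,q)$ in the second component of $\Omega_0M'$, we have
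$$(\theta_f\partial_0-\partial_1\theta_{M'})(\xi)
=(\eta\xi-s(u_2))-(\eta\xi-s(u_1+u_2))=s(u_1).$$
This morphism is negligible, because $s$ kills $v\otimes\bar P_1$ and $F$ is
linear. Similarly, $r_1\theta_f-r_0$ sends $(w,p_2,u_2,q)$ to
$-\mathrm{pr}_Ys(u_2)$. This is negligible too, because $\mathrm{pr}_Ys$ has
values in $JY$, it kills $v\otimes\bar P_2$, and $Y$ is linear.

Together with the last sentence of Step 3, this shows that
$(\theta_{M'},\theta_f,1_M)$ is an isomorphism of triangles from
$\Theta(\Delta_0)$ to $\Delta_1$. Hence $\Theta(\Delta_0)$ is exact.
\end{proof}

Combining this with Theorem \ref{inv} and Remark \ref{examples}(b), we obtain
the following.

\begin{cor}
The singularly equivalent algebras $\Lambda_0$ and $\Lambda_1$ are not dg
singularly equivalent. In particular, no singular equivalence between them is
induced by a complex of bimodules that is perfect on both sides, and
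$\Dsg(\Lambda_0)$ has two $k$-linear dg enhancements that are not
quasi-equivalent.
\end{cor}

\begin{rem}
(a) Triangulated categories with non-unique enhancements were already known
\cite{Sc,RV}, as were singular equivalences that are not of Morita type with
level \cite{HQW}. In Theorem \ref{counter} the enhancement decides whether a
homological dimension is finite.

(b) The dimension attached to the second Igusa--Todorov function $\psi$ lies
between $\fd$ and $2\fd$ (see \cite[Section 3]{BLM}). So all our finiteness
statements hold for it as well.

(c) We do not decide whether an arbitrary triangle equivalence
$\Dsg(A)\simeq\Dsg(B)$ preserves the finiteness of the little finitistic
dimension. By Theorem \ref{inv}, a counterexample could not come from a dg
singular equivalence.
\end{rem}

\begin{thebibliography}{HQW}

\bibitem[BLM]{BLM} M. Barrios, M. Lanzilotta, G. Mata, \emph{A survey on
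Igusa--Todorov functions}, arXiv:2310.09283.

\bibitem[BM]{BM} M. Barrios, G. Mata, \emph{On algebras of $\Omega^n$-finite
and $\Omega^\infty$-infinite representation type}, arXiv:1911.02325.

\bibitem[Be]{Be} A. Beligiannis, \emph{The homological theory of
contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein
categories and (co-)stabilization}, Comm. Algebra 28 (2000), 4547--4596.

\bibitem[C]{C} X.-W. Chen, \emph{The stable monomorphism category of a
Frobenius category}, Math. Res. Lett. 18 (2011), 125--137.

\bibitem[CW]{CW} X.-W. Chen, Z. Wang, \emph{Differential graded enhancements of
singularity categories}, arXiv:2312.12138.

\bibitem[D]{D} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra
272 (2004), 643--691.

\bibitem[FLM]{FLM} S. Fernandes, M. Lanzilotta, O. Mendoza, \emph{The
$\phi$-dimension: a new homological measure}, arXiv:1304.0754.

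\bibitem[GP]{GP} P. Guo, S. Pan, \emph{Relative derived equivalences and
relative Igusa--Todorov dimensions}, arXiv:2504.15500.

\bibitem[HQW]{HQW} Y. Han, Y. Qin, X. Wang, \emph{Singular equivalences of
$n$-adjoint type and standard eventually homological isomorphisms},
arXiv:2609.03365.

\bibitem[HaI]{HaI} E. J. Hanson, K. Igusa, \emph{A counterexample to the
$\phi$-dimension conjecture}, arXiv:1911.00614.

\bibitem[HeI]{HeI} J. Herzog, S. Iyengar, \emph{Koszul modules}, J. Pure Appl.
Algebra 201 (2005), 154--188.

\bibitem[IT]{IT} K. Igusa, G. Todorov, \emph{On the finitistic global dimension
conjecture for artin algebras}, Fields Inst. Commun. 45 (2005), 201--204.

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. 27 (1994), 63--102.

\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Sous les cat\'egories
d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987), 225--228.

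\bibitem[Ko]{Ko} P. Kostas, \emph{Finitistic dimension via modules over the
singularity category}, arXiv:2608.15482.

\bibitem[LM]{LM} M. Lanzilotta, G. Mata, \emph{Igusa--Todorov functions for
Artin algebras}, arXiv:1605.09766.

\bibitem[O]{O} OpenAI, \emph{An algebra of infinite little finitistic
dimension}, preprint (2026), github.com/openai/math.

\bibitem[Q]{Q} Y. Qin, \emph{Recollements and homological dimensions},
arXiv:1606.06551.

\bibitem[Ri]{Ri} J. Rickard, \emph{Unbounded derived categories and the
finitistic dimension conjecture}, Adv. Math. 354 (2019), 106735.

\bibitem[RV]{RV} A. Rizzardo, M. Van den Bergh, \emph{A note on non-unique
enhancements}, Proc. Amer. Math. Soc. 147 (2019), 451--453.

\bibitem[Sc]{Sc} M. Schlichting, \emph{A note on $K$-theory and triangulated
categories}, Invent. Math. 150 (2002), 111--116.

\bibitem[Se]{Se} L. M. \c{S}ega, \emph{On the linearity defect of the residue
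field}, arXiv:1303.4680.

\bibitem[W]{W} Z. Wang, \emph{Singular equivalence of Morita type with level},
arXiv:1410.3140.

\end{thebibliography}

\end{document}
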